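# A first-moment proof of Astashkin's Rademacher subsystem theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin characterized the sequences of random variables that contain a subsequence equivalent in distribution to the Rademacher system. We give a short, self-contained proof. The subsequence is chosen by preserving three strict inequalities, and the tails are compared using only first moments. The proof gives explicit constants and allows coefficients in any normed space. It also yields Astashkin's finite version, with $\lfloor\log_2N\rfloor+1$ functions in place of $\lfloor\frac16\log_2N\rfloor$.

## 1. Introduction

Random variables are real and defined on a probability space $(\Omega,\Sigma,\mathbb P)$ with expectation $\mathbb E$. Pointwise bounds are understood almost surely. We represent the Rademacher system by independent uniform signs $\varepsilon_1,\varepsilon_2,\dots$, and write $\mathbb P_\varepsilon,\mathbb E_\varepsilon$ for probability and expectation over the signs.

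A sequence $(\varphi_i)$ is *equivalent in distribution to the Rademacher system*, with constant $C$, if

$$
C^{-1}\,\mathbb P_\varepsilon\Big(\Big|\sum_{i=1}^m a_i\varepsilon_i\Big|>Cz\Big)
\le \mathbb P\Big(\Big|\sum_{i=1}^m a_i\varphi_i\Big|>z\Big)
\le C\,\mathbb P_\varepsilon\Big(\Big|\sum_{i=1}^m a_i\varepsilon_i\Big|>\frac zC\Big)
\tag{1}
$$

for all $m$, all real $a_1,\dots,a_m$ and all $z>0$. We prove the main theorem of [2] (Theorem 3.3 there) in the following form.

**Theorem A.** *A sequence $(f_n)$ has a subsequence $(\varphi_i)$ satisfying (1) for some $C$ if and only if it has a subsequence $(f_{n_k})$ such that, for some $D,d>0$,*

$$
|f_{n_k}|\le D,\qquad f_{n_k}\to0\ \text{ weakly in }L_2,\qquad \|f_{n_k}\|_2\ge d. \tag{2}
$$

*Given (2), one can take*

$$C=\max\{2D,\ 16D/d^2,\ 136(D/d)^4\}.$$

*The subsequence can be chosen so that (1) also holds for coefficients in every normed space, with the norm in place of the absolute value.*

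In particular, the theorem applies with $d=1$ to every uniformly bounded orthonormal sequence.

### Previous work

Astashkin obtained the upper bound in (1) for a subsequence of a uniformly bounded orthonormal system in [1], and the full scalar theorem in [2]. His monograph [5] is a general reference for the subject. His proof, the only one known to me, has five ingredients:

1. an earlier theorem on extracting a subgaussian subsequence;
2. Montgomery-Smith's block formula for the $K$-functional of $(\ell_1,\ell_2)$;
3. a second extraction, followed by $L_q$ estimates for block Riesz products;
4. Hitczenko's two-sided estimate for all moments of Rademacher sums;
5. a passage from moments to tails, using Holmstedt's formula and the Paley–Zygmund inequality.

There is another known method for comparing tails. Asmar and Montgomery-Smith [6] used it for Sidon sets of characters, building on Pisier's moment comparison [12]; see also [7]. It takes maxima of independent copies and applies the Khintchine–Kahane and Paley–Zygmund inequalities to them.

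For vector coefficients, Astashkin gave a criterion for equivalence in distribution in [3]. He showed in [4] that scalar domination by the Rademacher system implies vector domination, while the corresponding implication fails for domination in the opposite direction.

### What is new

The contribution is the proof. It uses none of the five ingredients above, no independent copies, and no Khintchine-type inequality. Its only non-elementary input is that a bounded sequence in $L_2$ has a weakly convergent subsequence.

The main simplification is to compare the integrated tails $\mathbb E(X-z)_+$ instead of $L_p$ norms. A single Riesz product compares integrated tails in both directions, by the triangle inequality. A single first-passage estimate then recovers the tails themselves, for small and large $z$ alike.

Sections 2–5 contain the whole proof of Theorem A. Section 6 derives the finite version. The vector-valued statement comes at no extra cost, and I make no priority claim for it.

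The underlying devices are classical. Riesz products are standard in the selection of Sidon subsystems [8, 11]. The idea of comparing a lacunary or multiplicative system with random signs through positive averaging operators appears in [9, 12]. Lemma 2 is a first-moment form of the Lévy–Kahane reflection argument [10, Ch. 2].

## 2. Choosing the subsequence

For random variables $g_1,\dots,g_m$ with $|g_i|\le1$ and for $\varepsilon\in\{\pm1\}^m$, put

$$R_\varepsilon=\prod_{i=1}^m(1+\varepsilon_ig_i).$$

Pointwise on $\Omega$,

$$
R_\varepsilon\ge0,\qquad \mathbb E_\varepsilon R_\varepsilon=1,\qquad \mathbb E_\varepsilon[\varepsilon_iR_\varepsilon]=g_i. \tag{3}
$$

Let $0<\lambda\le1$. Call such a family **$\lambda$-good** if for every $\varepsilon$ there is a number $\lambda_\varepsilon\ge\lambda$ such that

$$
\mathbb ER_\varepsilon\le2,\qquad \sum_{i=1}^m\big|\mathbb E[g_iR_\varepsilon]-\lambda_\varepsilon\varepsilon_i\big|\le\frac\lambda4. \tag{4}
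$$

**Lemma 1.** *Suppose that $|f_n|\le1$, that $f_n\to0$ weakly in $L_2$, and that $\mathbb Ef_n^2\ge2\lambda>0$. Then $(f_n)$ has a subsequence $(g_i)$ such that $g_1,\dots,g_m$ is $\lambda$-good for every $m$.*

*Proof.* Passing to a subsequence, assume that $f_n^2\to h$ weakly in $L_2$. Then $\mathbb Eh\ge2\lambda$. We choose the $g_i$ inductively so that, for all $m$ and $\varepsilon\in\{\pm1\}^m$,

$$
\mathbb ER_\varepsilon<2,\qquad \mathbb E[hR_\varepsilon]>\lambda,\qquad \sum_{i=1}^m\big|\mathbb E[(g_i-\varepsilon_ih)R_\varepsilon]\big|<\frac\lambda4. \tag{5}
$$

This gives (4) with $\lambda_\varepsilon=\mathbb E[hR_\varepsilon]$.

For $m=0$ the product is $1$ and the sum is empty, so (5) holds. Suppose it holds for $g_1,\dots,g_m$, and try $g_{m+1}=f_n$. The new products are $R'=R_\varepsilon(1+\delta f_n)$ with $\delta=\pm1$. As $n\to\infty$, weak convergence gives

$$
\mathbb E[wR']\to\mathbb E[wR_\varepsilon]\quad\text{for each fixed }w\in L_2,
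\qquad
\mathbb E[f_nR']\to\delta\,\mathbb E[hR_\varepsilon].
$$

Thus each expectation already present in (5) tends to its previous value, and the new summand $|\mathbb E[(f_n-\delta h)R']|$ tends to $0$. The inequalities are strict and there are finitely many pairs $(\varepsilon,\delta)$, so every sufficiently large $n$ works. ∎

## 3. The overshoot of a Rademacher sum

**Lemma 2.** *Let $a_1,\dots,a_m$ lie in a normed space and let $Y=\|\sum a_i\varepsilon_i\|$. For every $z\ge0$,*

$$\mathbb E_\varepsilon(Y-z)_+\le2\,\mathbb E_\varepsilon Y\cdot\mathbb P_\varepsilon(Y>z).$$

*Proof.* Let $S_k=\sum_{i\le k}a_i\varepsilon_i$, and let $A_k$ be the event that $k$ is the first index with $\|S_k\|>z$. These events are disjoint and cover $\{Y>z\}$.

On $A_k$, at least one of the vectors $S_k\pm(S_m-S_k)$ has norm greater than $z$. Reversing the signs after time $k$ preserves $A_k$ and exchanges these two vectors. Hence

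$$\mathbb P_\varepsilon(A_k)\le2\,\mathbb P_\varepsilon(A_k\cap\{Y>z\}).$$

On $A_k$ we also have $\|S_{k-1}\|\le z$, so

$$(Y-z)_+\le\|S_m-S_{k-1}\|=\Big\|a_k+\sum_{i>k}a_i\varepsilon_k\varepsilon_i\Big\|.$$

The right side is independent of $(\varepsilon_1,\dots,\varepsilon_k)$, and hence of $A_k$. Its mean is at most $\mathbb E_\varepsilon Y$, because $S_m-S_{k-1}$ is the average of $S_m$ over the first $k-1$ signs. Therefore

$$\mathbb E_\varepsilon(Y-z)_+\le\mathbb E_\varepsilon Y\sum_k\mathbb P_\varepsilon(A_k)\le2\,\mathbb E_\varepsilon Y\cdot\mathbb P_\varepsilon(Y>z).\qquad∎$$

## 4. Comparing the tails

**Proposition 3.** *Let $g_1,\dots,g_m$ be $\lambda$-good and let $a_1,\dots,a_m$ lie in a normed space. Put $X=\|\sum a_ig_i\|$ and $Y=\|\sum a_i\varepsilon_i\|$. For every $z>0$,*

$$
\mathbb P(X>2z)\le6\,\mathbb P_\varepsilon(Y>z),\qquad
\mathbb P\Big(X>\frac{\lambda z}8\Big)\ge\frac{\lambda^2}{34}\,\mathbb P_\varepsilon(Y>z).
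$$

*Proof.* We may assume that some $a_i\ne0$, and rescale so that $\mathbb E_\varepsilon Y=1$. Then $\|a_i\|\le1$, since $a_i=\mathbb E_\varepsilon[\varepsilon_i\sum_ja_j\varepsilon_j]$. For $t\ge0$ put

$$\Phi(t)=\mathbb E(X-t)_+,\qquad\Psi(t)=\mathbb E_\varepsilon(Y-t)_+.$$

The normalization and Lemma 2 give

$$(1-t)_+\le\Psi(t)\le2\,\mathbb P_\varepsilon(Y>t). \tag{6}$$

*Upper bound.* By (3) and the triangle inequality, $X\le\mathbb E_\varepsilon[R_\varepsilon Y]$, and therefore

$$(X-t)_+\le\mathbb E_\varepsilon[R_\varepsilon(Y-t)_+].$$

Integrating over $\Omega$ and using $\mathbb ER_\varepsilon\le2$, we obtain

$$\Phi(t)\le2\Psi(t). \tag{7}$$

Every $q\in[0,1]$ satisfies $q\le(1-z)_++zq$. Take $q=\mathbb P(X>2z)$, for which $zq\le\Phi(z)$ by Markov's inequality. By (6) and (7),

$$\mathbb P(X>2z)\le(1-z)_++\Phi(z)\le3\Psi(z)\le6\,\mathbb P_\varepsilon(Y>z).$$

*Lower bound.* Put

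$$u=\tfrac12\max(z,1),\qquad t=\lambda u/4,\qquad v=17u/\lambda.$$

For each fixed $\varepsilon$, the triangle inequality and (4) give

$$\mathbb E[R_\varepsilon X]\ge\Big\|\sum_ia_i\,\mathbb E[g_iR_\varepsilon]\Big\|\ge\lambda Y-\frac\lambda4.$$

Since $\mathbb ER_\varepsilon\le2$ and $u\ge\frac12$, it follows that

$$\mathbb E[R_\varepsilon(X-t)_+]\ge\lambda Y-\frac\lambda4-2t\ge\lambda(Y-u).$$

The left side is nonnegative, so it is at least $\lambda(Y-u)_+$. Averaging over $\varepsilon$ and using (3), we obtain

$$\Phi(t)\ge\lambda\Psi(u). \tag{8}$$

At most half of this amount lies above the level $v$. Indeed, $v-u\ge16u/\lambda\ge8/\lambda$, so (7), (6) and Markov's inequality give

$$\Phi(v)\le4\,\mathbb P_\varepsilon(Y>v)\le\frac{4\Psi(u)}{v-u}\le\frac\lambda2\,\Psi(u). \tag{9}$$

Now integrate the pointwise inequality $(X-t)_+\le v\mathbf 1_{\{X>t\}}+(X-v)_+$. By (8) and (9),

$$\mathbb P(X>t)\ge\frac{\Phi(t)-\Phi(v)}v\ge\frac{\lambda^2}{34}\cdot\frac{\Psi(u)}u.$$

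Since $t\ge\lambda z/8$, it remains to check that $\Psi(u)/u\ge\mathbb P_\varepsilon(Y>z)$. If $z\ge1$, then $z=2u$ and this is Markov's inequality. If $z<1$, then $u=\frac12$, and $\Psi(u)/u\ge1$ by (6). ∎

## 5. Proof of Theorem A

*Sufficiency.* Assume (2). Apply Lemma 1 to $(f_{n_k}/D)$ with $\lambda=d^2/(2D^2)$, and put $\varphi_i=Dg_i$. For all $m$, all $z>0$ and all coefficients in any normed space, Proposition 3 gives

$$
\frac{d^4}{136D^4}\,\mathbb P_\varepsilon\Big(\Big\|\sum_{i=1}^m a_i\varepsilon_i\Big\|>\frac{16D}{d^2}z\Big)
\le\mathbb P\Big(\Big\|\sum_{i=1}^m a_i\varphi_i\Big\|>z\Big)
\le6\,\mathbb P_\varepsilon\Big(\Big\|\sum_{i=1}^m a_i\varepsilon_i\Big\|>\frac z{2D}\Big).
$$

Since $d\le D$, this implies (1) with the stated constant.

*Necessity.* Assume (1). Taking a single coefficient equal to $1$, the others $0$, and $z=C$ shows that $|\varphi_i|\le C$. Integrating (1) against $2z\,dz$ gives

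$$C^{-3}\sum a_i^2\le\Big\|\sum a_i\varphi_i\Big\|_2^2\le C^3\sum a_i^2.$$

In particular, $\|\varphi_i\|_2\ge C^{-3/2}$. For $w\in L_2$, take $a_i=\mathbb E[w\varphi_i]$. Then

$$\sum_{i\le m}a_i^2=\mathbb E\Big[w\sum_{i\le m}a_i\varphi_i\Big]\le C^{3/2}\|w\|_2\Big(\sum_{i\le m}a_i^2\Big)^{1/2}$$

for every $m$. Hence $\sum a_i^2<\infty$, and $a_i\to0$. Thus $\varphi_i\to0$ weakly, and $(\varphi_i)$ itself satisfies (2). ∎

## 6. Finite orthonormal systems

Theorem 4.1 of [2] finds, among $N$ uniformly bounded orthonormal functions on $[0,1]$, at least $\max\{\lfloor\frac16\log_2N\rfloor,1\}$ that satisfy (1). Proposition 3 gives this result too. We replace Lemma 1 by an average over sets of indices, in the spirit of Kashin's selection of Sidon subsystems [11, §8.4].

**Theorem B.** *Let $f_1,\dots,f_N$ be orthonormal, with $|f_n|\le D$. Then some $s=\lfloor\log_2N\rfloor+1$ of them satisfy (1) for $m\le s$, with a constant depending only on $D$. The coefficients may lie in any normed space.*

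*Proof.* Note that $D\ge1$ and $N\ge2^{s-1}\ge s$.

*Large $s$.* Choose distinct indices $n_1,\dots,n_s$ uniformly at random. Put $g_i=f_{n_i}/(3D)$ and $\lambda=\mathbb Eg_i^2=1/(9D^2)$. For $J\subset\{1,\dots,s\}$ write $g_J=\prod_{j\in J}g_j$. Expanding $R_\varepsilon$ shows that, for every $\varepsilon$,

$$
|\mathbb ER_\varepsilon-1|+\sum_i\big|\mathbb E[g_iR_\varepsilon]-\lambda\varepsilon_i\big|
\le\Delta:=\sum_{J\ne\emptyset}|\mathbb Eg_J|+\sum_i\sum_{J\ne\{i\}}\big|\mathbb E[g_ig_J]\big|.
$$

So the family is $\lambda$-good as soon as $\Delta\le\lambda/4$.

Each product in $\Delta$ contains some $g_j$ exactly once. It therefore equals $f_{n_j}W$, where $W$ depends only on the other indices and $|W|\le3^{-|J|}$. Given those indices, $n_j$ is uniform on $N-s+1$ values. By the Cauchy–Schwarz and Bessel inequalities, the average of $|\mathbb E[f_{n_j}W]|$ is at most $3^{-|J|}/\sqrt{N-s+1}$.

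Since $\sum_J3^{-|J|}=(4/3)^s$, some choice of indices has

$$\Delta\le\frac{(s+1)(4/3)^s}{\sqrt{2^{s-1}-s+1}}.$$

This bound tends to $0$ because $4/3<\sqrt2$. It is therefore at most $\lambda/4$ for all $s\ge s_0(D)$, and Proposition 3 applies.

*Small $s$.* If $s<s_0(D)$, take $f_1,\dots,f_s$. Rescale the coefficients so that $\max\|a_i\|=1$, and put $X=\|\sum a_if_i\|$ and $C=2sD^2$. Then $X\le sD$. Also $\mathbb EX\ge1/D$, because $a_i=\mathbb E[f_i\sum_ja_jf_j]$. Since

$$\mathbb EX\le\frac1{2D}+sD\,\mathbb P\Big(X>\frac1{2D}\Big),$$

we obtain

$$\mathbb P\Big(X>\frac1{2D}\Big)\ge\frac1C,\qquad\mathbb P\Big(X>\frac C{2D}\Big)=0.$$

The same two statements hold for $Y=\|\sum a_i\varepsilon_i\|$, as the signs are orthonormal and bounded by $D$. Considering $z\le1/(2D)$ and $z>1/(2D)$ separately gives

$$\mathbb P(X>Cz)\le C\,\mathbb P_\varepsilon(Y>z),\qquad\mathbb P_\varepsilon(Y>Cz)\le C\,\mathbb P(X>z).$$

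This is (1), with $C\le2s_0(D)D^2$. ∎
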